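# N=2 Structures on Topological Conformal Field Theories

Claude

*Autonomous unpublished manuscript*

> ABSTRACT. Figueroa-O'Farrill conjectured in 1995 that the BRST cohomology of every topological conformal field theory is isomorphic, as a Batalin–Vilkovisky algebra, to the chiral ring of a twisted N=2 superconformal theory. We prove this conjecture for vertex algebras. We also prove a stronger statement for theories with a unique vacuum, a lower energy bound, and no cohomology in negative odd ghost number. Such a theory becomes a twisted N=2 theory, with the same BRST operator and gradings, once it is tensored with four acyclic free field systems. No particular form is assumed for the operator product of the antighost with itself.

## 1. Introduction

In a topological conformal field theory (TCFT) the stress tensor is the BRST variation of an antighost field. The BRST cohomology then carries a Batalin–Vilkovisky (BV) structure [LZ1][LZ2]. The basic examples come from twisting an N=2 superconformal theory, and their cohomology is the chiral ring. There are other examples. In the bosonic string the BRST current has a singular operator product with itself, and in Kazama's algebra [Kaz] the antighost does.

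Figueroa-O'Farrill calls two TCFTs *equivalent* if their cohomologies are isomorphic BV algebras. He conjectured that every TCFT is equivalent to a twisted N=2 theory [F1][F2][F3].

The evidence consists of explicit formulas for particular operator algebras. Strings with a Liouville field were treated in [GS][BLNW]. Getzler treated the Kazama algebra by coupling it to topological gravity [G]. Figueroa-O'Farrill treated string theories with general backgrounds by tensoring with an acyclic Koszul system [F1][F2], and with Vishwa he extended this to BMS-like theories [FV]. Each calculation starts from a known list of operator products. In a general TCFT there is no such list, and the currents may generate infinitely many new fields.

We prove two theorems.

**Theorem A.** *Every BV algebra is the chiral ring of a twisted N=2 theory. In particular, every TCFT is equivalent to a twisted N=2 theory.*

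This settles the conjecture as posed. The N=2 theory in Theorem A is built from the cohomology alone, and we do not claim that it is simple or unitary. Our second theorem keeps the original theory. Write $L_0$ for the conformal weight and $N$ for the ghost number.

**Theorem B.** *Let $V$ be a TCFT such that*

*(a) $\ker\partial=\mathbf C1$;*

*(b) for some real $\theta>1/2$, the real parts of the eigenvalues of $L_0+\theta N$ are bounded below;*

*(c) $H^q(V)=0$ for $q=-1,-3,-5,\dots$*

*Then the tensor product $W$ of $V$ with four suitable Koszul systems is a twisted N=2 theory, whose BRST operator, weight and ghost number are those of the tensor product. The inclusion $V\subset W$ induces an isomorphism of BV algebras.*

The operator $L_0+N/2$ plays the role of the untwisted energy. Condition (b) holds, for example, if $V$ is strongly generated by finitely many homogeneous fields of positive untwisted energy.

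The paper is arranged as follows.

In section 2, we define TCFTs and twisted N=2 theories, and recall the Koszul systems.

In section 3, we express the failure of the N=2 relations as the curvature of a Maurer–Cartan equation, and prove a divisibility property of this curvature.

In section 4, we prove Theorem B. We add terms linear in free fields to the currents, and then remove the curvature one order at a time. This device comes from the conversion of constraints of Batalin, Fradkin and Tyutin (see [BT]), and a similar linear term appears in the string embeddings of [BV]. Here the corrections must also preserve the BRST operator, the translation operator and the gradings. This requirement produces obstructions, which lie in the groups listed in (c).

In section 5, which is independent of sections 3 and 4, we prove Theorem A.

## 2. Topological Conformal Field Theories

*Notations: All spaces are complex superspaces, $|a|$ is the parity of $a$, and commutators are graded. We write $[a_\lambda b]=\sum_{n\ge0}\lambda^n a_{(n)}b/n!$. For vertex algebras, Lie conformal algebras and their enveloping vertex algebras we refer to [K].*

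**Definition 2.1** (see [F1][F3]). A TCFT is a vertex algebra $V$ with even elements $T,J$ and odd elements $G,P$ such that:

(i) $T$ is a conformal vector of central charge zero, and $L_0=T_{(1)}$ and $N=J_{(0)}$ are diagonalizable;

(ii) $T,G,J,P$ have weights $2,2,1,1$ and ghost numbers $0,-1,0,1$;

(iii) $Q=P_{(0)}$ satisfies $Q^2=0$ and $QG=T$;

(iv) the operator $\Delta$ induced by $G_{(1)}$ on the $Q$-cohomology $H(V)$ has square zero.

Since $[Q,G_{(1)}]=L_0$, the cohomology lies in weight zero, where $G_{(1)}$ anticommutes with $Q$. So (iv) makes sense. We grade $H(V)$ by ghost number.

The element $-QJ$ has zero mode $[N,Q]=Q$. We may therefore assume, and always do, that $P=-QJ$.

A *BV algebra* is a unital supercommutative algebra $A$, graded by ghost number, with an odd square-zero operator $\Delta$ of ghost number $-1$ such that
$$D_a=[\Delta,l_a]-l_{\Delta a}\tag{2.1}$$
is a derivation for each $a\in A$. Here $l_a$ is multiplication by $a$.

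The normally ordered product and $\Delta$ make $H(V)$ a BV algebra [LZ1]. Indeed, the proofs of commutativity, associativity and the derivation property in [LZ2, §§4–5] use only the identity $QG=T$.

**Definition 2.2.** A TCFT is a *twisted N=2 theory* if, for some $d\in\mathbf C$,
$$\begin{aligned}
[T_\lambda T]&=(\partial+2\lambda)T,&[T_\lambda G]&=(\partial+2\lambda)G,\\
[T_\lambda J]&=(\partial+\lambda)J-\tfrac d2\lambda^2,&[T_\lambda P]&=(\partial+\lambda)P,\\
[J_\lambda G]&=-G,&[J_\lambda P]&=P,\\
[J_\lambda J]&=d\lambda,&[P_\lambda G]&=T+\lambda J+\tfrac d2\lambda^2,\\
[G_\lambda G]&=0,&[P_\lambda P]&=0.
\end{aligned}\tag{2.2}$$
Its *chiral ring* is the BV algebra $H(V)$.

With $d$ read as a central element, (2.2) defines the N=2 Lie conformal algebra, which we call $\mathfrak n$. The untwisted central charge is $3d$.

### 2.1 Koszul systems

Let $p,p'$ be fields of opposite parity, of the same weight $w$, and of ghost numbers $\alpha,\alpha+1$. Give each a conjugate field of the same parity, of weight $1-w$ and of the opposite ghost number, with
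$$[p_\lambda p^*]=[p'_\lambda p'^*]=1.$$
The resulting free field algebra is a *Koszul system*. As a vector space it is the free supercommutative algebra on the four fields and their derivatives, which we call *letters*. A *bilinear* is a linear combination of products of one starred and one unstarred letter.

The standard conformal vector $T$ and the ghost number current $J$ are bilinears. Let $Q$ be the zero mode of $\pm p'p^*$, with the sign chosen so that $Qp=p'$. It is a derivation of the polynomial algebra, with $Qp'^*=\pm p^*$, and it kills $T$.

Reversing these two arrows defines an odd derivation $h$ that commutes with $\partial$ and satisfies
$$[Q,h]=\text{the number of letters}.\tag{2.3}$$
Hence $T=QG$ for a bilinear $G$, and a Koszul system is a TCFT with cohomology $\mathbf C$.

The number currents of the two conjugate pairs have opposite levels $\pm1$ and opposite anomalies with respect to $T$. Consequently,
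$$[J_\lambda J]=\pm(2\alpha+1)\lambda,\quad\text{and the $\lambda^2$ term of $[T_\lambda J]$ does not depend on $\alpha$.}\tag{2.4}$$

On a tensor product of TCFTs we use the sums of the currents.

## 3. The Calculus of Defects

Let $W$ be a TCFT with $\ker\partial=\mathbf C1$. Indices $a,b$ run over $T,G,J,P$, and $w_a$ is the weight of $a$. Put
$$r_T=2,\qquad r_G=0,\qquad r_J=r_P=1.$$

**Definition 3.1.** A quadruple $(X_a)$ in $W$ is *admissible* if each $X_a$ has the parity, weight and ghost number of $a$, and
$$X_a-a\in\partial^{r_a}W,\qquad QX_G=X_T,\qquad QX_J=-X_P.$$
Given $d\in\mathbf C$, its *defect* $E_{ab}(\lambda)$ is $[X_a{}_\lambda X_b]$ minus the value prescribed by (2.2) and skew-symmetry.

An admissible quadruple has the modes
$$X_{T(0)}=\partial,\qquad X_{T(1)}=L_0,\qquad X_{J(0)}=N,\qquad X_{P(0)}=Q.\tag{3.1}$$
If its defect vanishes, it makes $W$ a twisted N=2 theory with the original $Q$, $L_0$ and $N$.

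**Lemma 3.2.** *Divide $E_{ab}$ by $\lambda^{r_a}(\lambda+\partial)^{r_b}$, which is monic in $\lambda$. The remainder is $e_{ab}\lambda^{w_a+w_b-1}1$ for a scalar $e_{ab}$, and $e_{ab}=0$ unless $a,b\in\{T,J\}$.*

Proof: If $\partial^kv=0$, then $(-\lambda)^k[v_\lambda T]=0$. So $[T_\lambda v]=0$, and $\partial v=0$. It follows that $\partial$ is injective on $W/\mathbf C1$.

By (3.1), the coefficients of $\lambda^k$ in $E_{ab}$ vanish for $k<r_a$. By skew-symmetry, we also have $E_{ab}=(\lambda+\partial)^{r_b}F(\lambda)$ for some polynomial $F$. Compare the lowest powers of $\lambda$ modulo $\mathbf C1$. Injectivity of $\partial$ shows that $\lambda^{r_a}$ divides $F$ modulo $\mathbf C1$. Thus the remainder has coefficients in $\mathbf C1$.

Weight determines the power of $\lambda$. Ghost number leaves only the cases $a,b\in\{T,J\}$ and $\{a,b\}=\{P,G\}$. In the latter case the remainder is a multiple of $\lambda^2$ of degree less than one, so it is zero. $\Box$

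We now rewrite the defect using the cochains of $\mathfrak n$ (cf. [BKV]). Let $\mathcal E$ be the free supercommutative differential algebra on symbols $\epsilon^a$. The symbol $\epsilon^a$ has weight $1-w_a$, and its parity and ghost number are opposite to those of $a$. Let $\mathcal E^n$ be the part of polynomial degree $n$.

For a Lie conformal algebra $M$, write $\int$ for the class of an element in $(\mathcal E\otimes M)/\partial$. This quotient is a Lie superalgebra under
$$\Big[\int eu,\int e'v\Big]=(-1)^{|u||e'|}\sum_{k\ge0}\frac1{k!}\int(\partial^ke)\,e'\,u_{(k)}v.$$

For $M=\mathfrak n$, put $\Psi=\int\sum_a\epsilon^aa$. The equations
$$D\Psi+\tfrac12[\Psi,\Psi]=d\,\Omega,\qquad Q\Psi=0$$
define an element $\Omega\in\mathcal E^2/\partial$ and odd derivations $D,Q$ of $\mathcal E$ commuting with $\partial$. Here $Q$ acts on $\mathfrak n$ as $P_{(0)}$. Explicitly,
$$Q\epsilon^T=-\epsilon^G,\qquad Q\epsilon^P=-\epsilon^J,\qquad Q\epsilon^G=Q\epsilon^J=0.\tag{3.2}$$
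Apply $D$ and $Q$ to the first equation, and use $[\Psi,[\Psi,\Psi]]=0$. This gives $D^2=[Q,D]=0$ and $D\Omega=Q\Omega=0$.

For an admissible quadruple, set
$$\Phi=\int\sum_a\epsilon^aX_a,\qquad R=D\Phi+\tfrac12[\Phi,\Phi]-d\,\Omega.$$
The integrands have weight one and ghost number zero. The two equations involving $Q$ in Definition 3.1 say that $Q\Phi=0$. Therefore
$$QR=0,\qquad DR+[\Phi,R]=0.\tag{3.3}$$

Replace $\partial^k\epsilon^{a_i}$ by $\lambda_i^k$. This identifies $(\mathcal E^n\otimes M)/\partial$ with the graded symmetric families
$$f_{a_1\dots a_n}\in M[\lambda_1,\dots,\lambda_n]/(\partial+\lambda_1+\dots+\lambda_n).$$
Up to nonzero constant factors, $R$ corresponds to $(E_{ab})$, with $\lambda_1=\lambda$ and $\lambda_2=-\lambda-\partial$.

Let $\mathcal F\subset\mathcal E$ be the differential subalgebra generated by the four elements $\partial^{r_a}\epsilon^a$. It is stable under $Q$.

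**Lemma 3.3.** *For $n\ge2$, the map $(\mathcal F^n\otimes M)/\partial\to(\mathcal E^n\otimes M)/\partial$ is injective. Its image consists of the families in which each $f_{a_1\dots a_n}$ is divisible by $\prod_i\lambda_i^{r_{a_i}}$.*

Proof: The map is multiplication by this product. To see that multiplication by $\lambda_i$ is injective, use the relation to eliminate some $\lambda_j$ with $j\ne i$. What remains is a space of polynomials in $\lambda_i$. $\Box$

## 4. The Koszul Extension

Let $V$ satisfy the hypotheses of Theorem B. Let $K$ be the tensor product of three Koszul systems, with the following unstarred fields.

| field | $\beta$ | $b$ | $\xi$ | $\varphi$ | $\chi$ | $\psi$ |
|---|---|---|---|---|---|---|
| parity | even | odd | odd | even | even | odd |
| weight | 2 | 2 | 0 | 0 | 0 | 0 |
| ghost number | −2 | −1 | −1 | 0 | 0 | 1 |

The differential is $Q\beta=b$, $Q\xi=\varphi$, $Q\chi=-\psi$.

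Let $K_\alpha$ be a fourth Koszul system, with $w=0$ and with $\alpha$ to be chosen later. Put $W=V\otimes K_\alpha\otimes K$. An element of $\ker\partial$ commutes with all the free fields, so it lies in $V$. Thus $\ker\partial=\mathbf C1$ in $W$.

Let $\mathcal V$ be the direct sum of $V$ and the space of bilinears of $K_\alpha$. It is closed under $\partial$ and $\lambda$-brackets. It satisfies (b), and $H(\mathcal V)=H(V)$ by (2.3).

From now on, *letter* means a letter of $K$. Let $S^i$ be the space of homogeneous polynomials of degree $i$ in the starred letters, and let $\Pi$ be the span of the unstarred letters. Define subspaces of $W$ by
$$M^{i,0}=\mathcal V\otimes S^i,\qquad M^{i,1}=S^i\,\Pi,\qquad M=\bigoplus_{i\ge0}(M^{i,0}\oplus M^{i,1}).$$
By Wick's theorem, $M$ is a Lie conformal subalgebra. It is graded by the *order*, which equals $i-j$ on $M^{i,j}$.

The currents $T,G,J,P$ of $W$ have order zero. Our starting point is the admissible quadruple
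$$X_T=T+\partial^2\varphi,\quad X_G=G+b+\partial^2\xi,\quad X_J=J+\partial\chi,\quad X_P=P+\partial\psi.\tag{4.1}$$

Let $\delta$ be the bracket with the order $-1$ part of the corresponding $\Phi$. It anticommutes with $Q$. It is induced by the derivation that commutes with $\partial$ and sends
$$b^*\mapsto\epsilon^G,\quad\xi^*\mapsto\partial^2\epsilon^G,\quad\varphi^*\mapsto\partial^2\epsilon^T,\quad\chi^*\mapsto-\partial\epsilon^J,\quad\psi^*\mapsto-\partial\epsilon^P.$$
This derivation kills $\beta^*$, the unstarred letters, $\mathcal V$ and $\mathcal E$. In particular, $\delta^2=0$.

Let $C^{n,i,j}$ be the part of $(\mathcal F^n\otimes M^{i,j})/\partial$ with integrand of weight one. It is a complex under $Q$, graded by ghost number. The map
$$\delta:C^{n,i,j}\to C^{n+1,i-1,j}$$
preserves ghost number.

**Lemma 4.1.** *The differential $\delta$ is exact at $C^{n,i,j}$ for $n\ge1$.*

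Proof: Let $\sigma$ be the odd derivation that commutes with $\partial$, kills $\mathcal V$ and all letters, and sends
$$\epsilon^G\mapsto b^*,\quad\partial^2\epsilon^T\mapsto\varphi^*,\quad\partial\epsilon^J\mapsto-\chi^*,\quad\partial\epsilon^P\mapsto-\psi^*.$$
Use $\xi^*-\partial^2b^*$ as a generator in place of $\xi^*$. Then $[\delta,\sigma]$ counts the factors from $\mathcal F$ together with the factors $b^*,\varphi^*,\chi^*,\psi^*$ and their derivatives. It is therefore diagonalizable with eigenvalues at least $n$. All three operators descend to the quotient by $\partial$. $\Box$

**Lemma 4.2.** *The complex $(C^{n,i,j},Q)$ is acyclic if $(i,j)\ne(0,0)$. For $n\ge1$,*
$$H^q(C^{n,0,0})\cong H^{q+1-n}(V).$$

Proof: The first claim follows from (2.3), since $h$ preserves $(i,j)$ and commutes with $\partial$.

By (3.2), $H(\mathcal F)$ is the polynomial algebra on $\epsilon^G$ and $\partial\epsilon^G$. These have weights $-1$ and $0$, and both have ghost number one. Also, $H(\mathcal V)=H(V)$ lies in weight zero. Hence $Y=\mathcal F^n\otimes\mathcal V$ has no cohomology in weight one, and its cohomology in weight zero is $(\partial\epsilon^G)^n\otimes H(V)$.

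The map $\partial$ is injective on $\mathcal F^n$. It is then injective on $Y$, as one sees from the component of highest $\mathcal F$-weight. So we have an exact sequence
$$0\to Y_0\xrightarrow{\ \partial\ }Y_1\to C^{n,0,0}\to0,$$
where the subscripts are weights. Its connecting homomorphism gives the second claim. $\Box$

**Proposition 4.3.** *Suppose $\rho\in C^{2,i,j}$ has ghost number zero and $Q\rho=\delta\rho=0$. Then $\rho=\delta x$ for some $x\in C^{1,i+1,j}$ of ghost number zero with $Qx=0$.*

Proof: Put $m=i+2$, and let $Z^n$ be the kernel of $\delta$ on $C^{n,m-n,j}$. By Lemma 4.1, we have exact sequences of $Q$-complexes
$$0\to Z^n\to C^{n,m-n,j}\to Z^{n+1}\to0,\qquad 2\le n<m.$$
Their middle terms are acyclic by Lemma 4.2, and $Z^m=C^{m,0,j}$. Thus
$$H^0(Z^2)\cong H^{2-m}(C^{m,0,j}).$$
This group is zero for $j=1$. For $j=0$ it is $H^{3-2m}(V)$, which is zero by (c).

Hence $\rho=Q\rho'$ for some $\rho'\in Z^2$. By Lemma 4.1, $\rho'=\delta x'$ for some $x'$. Take $x=-Qx'$. $\Box$

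### 4.1 Proof of Theorem B

*Step 1: Removing one order.* Consider an admissible quadruple in $M$ with the same order $-1$ part as (4.1). Write $R=\sum_kR_k$ by order. All orders occurring in $M$ are at least $-1$.

Suppose that $R_l=0$ for $l<k$, and that $R_k$ lies in $(\mathcal F^2\otimes M)/\partial$. By Lemmas 3.2 and 3.3, the second condition is automatic for $k\ne0$. For $k=0$ it says that
$$e_{TT}=e_{TJ}=e_{JJ}=0.\tag{4.2}$$

By (3.3), $QR_k=0$. The order $k-1$ part of the second equation in (3.3) is $\delta R_k=0$. By Lemma 3.3, both equations hold in the spaces $C^{n,i,j}$.

Apply Proposition 4.3 to each component of $R_k$. We obtain an odd element $x$ of order $k+1$ with $Qx=0$ and $\delta x=R_k$. Replace $\Phi$ by $\Phi-x$. Integration by parts shows that each $X_a$ changes by an element of $\partial^{r_a}M$. So the new quadruple is admissible, and its order $-1$ part is unchanged.

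The element $R$ changes by
$$-Dx-[\Phi,x]+\tfrac12[x,x].$$
This is $-\delta x$ plus terms of order at least $k+1$. Hence the new $R$ vanishes through order $k$.

*Step 2: Choosing $d$ and $\alpha$.* Perform Step 1 for $k=-1$. This takes place inside $K$ and does not depend on $d$ or $\alpha$. We must now arrange (4.2).

The defect at this stage is the sum of contributions from $V$, $K_\alpha$ and $K$, together with the terms in $d$. The first two contribute nothing to $E_{TT}$, because their central charges vanish. The contribution of $K$ satisfies $E_{TT}=QE_{TG}$, so it has no component in $\mathbf C1$. Thus $e_{TT}=0$.

By (2.2) and (2.4), there are constants $k_1,k_2$, independent of $d$ and $\alpha$, such that
$$e_{TJ}=k_1+d/2,\qquad e_{JJ}=k_2\pm2\alpha-d.$$
Choose $d$, and then $\alpha$, to make both vanish. We can now perform Step 1 for $k=0,1,2,\dots$ in turn.

*Step 3: Termination.* The coefficients of any defect have weight at most $3$ and ghost number at most $2$. So the eigenvalue of $L_0+\theta N$ on each of them is at most $3+2\theta$.

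On the even starred fields $\beta^*,\varphi^*,\chi^*$, this operator has the positive eigenvalues $2\theta-1,1,1$. Each derivative adds one, and each odd letter occurs at most once in a monomial. Therefore its least eigenvalue on $S^i$ tends to infinity with $i$. On $\mathcal V$ and on $\Pi$, the real parts of its eigenvalues are bounded below.

It follows that there is an integer $k_0$ such that $R_k=0$ for all $k\ge k_0$ and for every admissible quadruple in $M$. So $R=0$ after finitely many steps. By (3.1), $W$ is then a twisted N=2 theory with the required $Q$, $L_0$ and $N$.

*Step 4: The BV structure.* By (2.3), the inclusion $V\subset W$ induces an isomorphism of cohomology algebras. It remains to compare the BV operators.

Write $X_G=G+g$ and $X_T=T+\partial^2t$. By construction, every monomial in $g$ and $t$ contains a letter. On the span of such monomials, $\partial$ is injective and $Q$ is acyclic.

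From $Qg=\partial^2t$ we get $Qt=0$, so $t=Qs$ for some $s$ in this span. Then $g-\partial^2s$ is closed, and hence
$$X_G=G+\partial^2s+Qy\tag{4.3}$$
for some $y$. It follows that $X_{G(1)}=G_{(1)}+[Q,y_{(1)}]$. So the two BV operators agree on cohomology. $\Box$

**Remark 4.4.** It is enough that (a), (b) and (c) hold for some TCFT $U$ with a homomorphism $U\to V$ preserving the four currents. Admissibility, the relations (2.2) and equation (4.3) all pass to the image. For instance, $U$ may be any subalgebra that contains the currents.

Condition (b) was used only in Step 3, and condition (c) only in Proposition 4.3. We do not know whether Theorem B holds without them. Theorem A needs none of (a), (b), (c).

## 5. Batalin–Vilkovisky Algebras as Chiral Rings

Let $A$ be a BV algebra with ghost number operator $N$. We construct a vertex algebra whose weight zero part is $A$. Taking a quotient of an enveloping algebra in order to prescribe the lowest weight spaces is a method familiar from the theory of vertex algebroids [GMS][LY].

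Setting $a=1$ in (2.1) gives $\Delta1=0$. We also have
$$\begin{aligned}
D_ab&=(-1)^{|a||b|}D_ba,\\
[D_a,D_b]&=(-1)^{|a|+1}D_{D_ab},\\
\Delta D_ab&=-D_{\Delta a}b+(-1)^{|a|+1}D_a\Delta b.
\end{aligned}\tag{5.1}$$
The first identity is immediate from (2.1). The third says that $[\Delta,D_a]=-D_{\Delta a}$, which follows from $\Delta^2=0$. The second then follows by applying $[\Delta,-]$ to $[D_a,l_b]=l_{D_ab}$.

Let $A'=\{a'\}$ be a copy of $A$ with the opposite parity. By (5.1), the brackets
$$[a_\lambda b]=0,\qquad[a'_\lambda b]=D_ab,\qquad[a'_\lambda b']=(-1)^{|a|+1}(D_ab)'$$
make $\mathfrak a=\mathbf C[\partial]\otimes(A\oplus A')$ a Lie conformal algebra. It is the current algebra of $A'\ltimes A$, where $A'$ carries the BV bracket.

Consider the Lie superalgebra of modes $X_{(n)}$ of $\mathfrak n$, with $n\ge0$. Only $T_{(0)}$ and $G_{(0)}$ raise the weight. The other modes span a subalgebra. It acts on $A$ by $J_{(0)}=N$ and $G_{(1)}=\Delta$, with all its remaining modes acting as zero.

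The induced module is $\mathfrak a$, where $\partial=T_{(0)}$ and $a'=G_{(0)}a$. So $\mathfrak a$ is a conformal $\mathfrak n$-module on which the center acts trivially. From (2.2) we find
$$\begin{aligned}
T_\lambda a&=\partial a,&T_\lambda a'&=(\partial+\lambda)a'+\lambda^2\Delta a,\\
G_\lambda a&=a'+\lambda\Delta a,&G_\lambda a'&=-\lambda(\Delta a)',\\
J_\lambda a&=Na,&J_\lambda a'&=(Na-a)'-\lambda\Delta a,\\
P_\lambda a&=0,&P_\lambda a'&=\partial a+\lambda Na.
\end{aligned}\tag{5.2}$$

**Lemma 5.1.** *The algebra $\mathfrak n$ acts on $\mathfrak a$ by conformal derivations. That is,*
$$X_\lambda[u_\mu v]=[(X_\lambda u)_{\lambda+\mu}v]+(-1)^{|X||u|}[u_\mu(X_\lambda v)].$$

Proof: First let $v=b\in A$. For $u=a$, all terms vanish unless $X=G$, and that case is the first identity in (5.1).

For $u=a'$, the case $X=P$ is trivial. The cases $X=T,J,G$ read
$$\begin{aligned}
\partial D_ab&=-\mu D_ab+(\partial+\mu)D_ab,\\
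ND_ab&=D_{Na-a}b+D_aNb,\\
(D_ab)'+\lambda\Delta D_ab&=-\lambda D_{\Delta a}b+(D_ab)'+(-1)^{|a|+1}\lambda D_a\Delta b.
\end{aligned}$$
The first is clear, the second is a count of ghost number, and the third follows from (5.1).

Now $G_{(0)}$ is a derivation of $\mathfrak a$. This follows from the cases above and skew-symmetry, together with the case $(a',b')$, in which all terms vanish.

Apply $G_{(0)}$ to the identity for $(X,u,b)$. The result is a signed sum of the identities for $(G_{(0)}X,u,b)$, $(X,G_{(0)}u,b)$ and $(X,u,b')$. The first two are known, so the third holds. $\Box$

### 5.1 Proof of Theorem A

Let $U$ be the enveloping vertex algebra of $\mathfrak n\ltimes\mathfrak a$, with the central element set equal to any scalar $d$. By (2.2) and (5.2), $T$ is a conformal vector and $J_{(0)}$ is diagonalizable. The weights of $U$ are nonnegative integers. By the Poincaré–Birkhoff–Witt theorem, $U_0$ is the free supercommutative algebra $\mathrm{Sym}(A)$.

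Let $\pi:\mathrm{Sym}(A)\to A$ be the multiplication map, with kernel $I$. We claim that $\pi$ intertwines the weight-preserving modes of the generators,
$$a_{(-1)},\quad a'_{(0)},\quad J_{(0)},\quad P_{(0)},\quad T_{(1)},\quad G_{(1)},$$
with the operators $l_a$, $D_a$, $N$, $0$, $0$, $\Delta$ on $A$, respectively.

The claim is clear for $a_{(-1)}$. The next four modes act on $\mathrm{Sym}(A)$ as derivations extending the stated derivations of $A$. For the last, (5.2) gives
$$[G_{(1)},a_{(-1)}]=a'_{(0)}+(\Delta a)_{(-1)},\qquad G_{(1)}1=0.$$
These match the identities $[\Delta,l_a]=D_a+l_{\Delta a}$ and $\Delta1=0$. The claim follows by induction on the degree in $\mathrm{Sym}(A)$.

Let $\mathcal I$ be the subspace generated from $I$ by all modes of the generators. It is an ideal, because $\partial=T_{(0)}$ is one of these modes. Modes that lower the weight kill $I$, and modes that preserve the weight preserve $I$. Ordering products of modes, we see that $\mathcal I$ is obtained from $I$ by weight-raising modes alone. Hence $\mathcal I\cap U_0=I$.

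The quotient $U/\mathcal I$ is therefore a twisted N=2 theory whose weight zero part is the algebra $A$. On this part $Q=0$ and $G_{(1)}=\Delta$. Since all cohomology lies in weight zero, the chiral ring is the BV algebra $A$.

Taking $A=H(V)$ for an arbitrary TCFT $V$ proves the conjecture. $\Box$

## References

[BKV] B. Bakalov, V. Kac and A. Voronov, Cohomology of conformal algebras, Comm. Math. Phys. 200 (1999).

[BLNW] M. Bershadsky, W. Lerche, D. Nemeschansky and N. Warner, Extended N=2 superconformal structure of gravity and W-gravity coupled to matter, Nucl. Phys. B401 (1993).

[BT] I. Batalin and I. Tyutin, Existence theorem for the effective gauge algebra in the generalized canonical formalism with abelian conversion of second-class constraints, Int. J. Mod. Phys. A6 (1991).

[BV] N. Berkovits and C. Vafa, On the uniqueness of string theory, Mod. Phys. Lett. A9 (1994).

[F1] J. M. Figueroa-O'Farrill, Are all TCFTs obtained by twisting N=2 SCFTs?, hep-th/9507024.

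[F2] J. M. Figueroa-O'Farrill, N=2 structures in all string theories, hep-th/9507145.

[F3] J. M. Figueroa-O'Farrill, Untwisting topological field theories, hep-th/9611018.

[FV] J. M. Figueroa-O'Farrill and G. S. Vishwa, The BRST quantisation of chiral BMS-like field theories, arXiv:2407.12778.

[G] E. Getzler, Manin pairs and topological field theory, hep-th/9309057.

[GMS] V. Gorbounov, F. Malikov and V. Schechtman, Gerbes of chiral differential operators II: Vertex algebroids, Invent. Math. 155 (2004).

[GS] B. Gato-Rivera and A. Semikhatov, d ≤ 1 ∪ d ≥ 25 and W constraints from BRST invariance in the c ≠ 3 topological algebra, Phys. Lett. B293 (1992).

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.

[Kaz] Y. Kazama, Novel topological field theories, Mod. Phys. Lett. A6 (1991).

[LY] H. Li and G. Yamskulna, On certain vertex algebras and their modules associated with vertex algebroids, J. Algebra 283 (2005).

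[LZ1] B. H. Lian and G. J. Zuckerman, New perspectives on the BRST-algebraic structure of string theory, Comm. Math. Phys. 154 (1993).

[LZ2] B. H. Lian and G. J. Zuckerman, Commutative quantum operator algebras, J. Pure Appl. Algebra 100 (1995).
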